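# Weak Bisimilarity between Petri Nets and Silent-Free Finite Specifications is Decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strong bisimilarity between a labelled Petri net and a finite transition system is decidable, and weak bisimilarity is undecidable. We settle the case in between, which is the usual one in verification: the net may use silent steps freely, but the finite specification has none. In this case weak, delay, $\eta$- and branching bisimilarity are decidable and Ackermann-complete, also with explicit divergence. The proof is phrased in terms of a bisimulation game in which a challenge stays pending while silent steps are taken. We show that Duplicator's response to such a challenge can be defined in Presburger arithmetic. The result is sharp in two ways: one silent transition in the specification makes the problem undecidable, and so does asking whether some silent-free finite specification exists.

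## 1. Introduction

Equivalence checking compares an implementation, which performs internal work, with a specification, which says what may be observed. The specification is typically finite and has no silent transitions, as when a protocol is compared with a buffer. Yin et al. [25] point to this situation as the original motivation for equivalence checking.

For implementations given as Petri nets, the state of the art consists of two theorems in the paper of Jančar, Esparza and Moller [14]. Strong bisimilarity with a given finite system is decidable, and weak bisimilarity is undecidable. The first theorem does not abstract from silent steps, while the second puts silent steps in the specification. Neither covers a net with silent steps against a specification without them. To our knowledge, the decidability of this case has remained open.

The methods for neighbouring problems do not apply. Without abstraction, the behaviour of a marking up to a fixed depth is determined by its token counts up to a fixed threshold. With abstraction this fails, because one weak step can inspect a counter of any size. The standard alternative is to express the equivalence in the logic EF [15], but EF is undecidable for Petri nets [4].

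### Contributions

We phrase our argument in terms of the branching bisimulation game of de Frutos Escrig, Keiren and Willemse [7]. Its key idea is to break a weak transition into single steps, keep the challenge pending in the meantime, and require that it is eventually met. A silent-free specification can only idle when the net moves silently, so Spoiler may interleave any silent steps with those of Duplicator. The target of a challenge must therefore stay reachable whatever the net does silently. In Petri net terms, it must be a *home-space*. Our main result is the following.

> *Contribution 1.* Weak, delay, $\eta$- and branching bisimilarity between an arbitrary labelled Petri net and a silent-free finite specification are decidable and Ackermann-complete (Theorem 5.4). The same holds with explicit divergence (Corollary 6.1).

Deciding home-space properties is not enough for this. The target of one challenge depends on which further challenges can be met there, so the properties are nested. We remove the nesting with the following result.

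> *Contribution 2.* Given a net and a Presburger set $H$, one can compute a Presburger set that contains every marking for which $H$ is a home-space, and no marking from which $H$ is unreachable (Theorem 4.6).

Finally, we locate the limits of the main result.

> *Contribution 3.* Equivalence is undecidable for a fixed five-state specification with one silent transition (Proposition 6.2). It is also undecidable whether a net has some silent-free finite specification, even if all its silent steps preserve weak bisimilarity (Theorem 6.3).

### Related work

Bisimilarity between two Petri nets is undecidable, but becomes decidable if there are no silent steps and one net is deterministic up to bisimilarity [13]. Our specifications may be nondeterministic. Refining an approximation once for each state of the specification is a standard device [14, 15].

De Frutos Escrig and Johnen [6] decided a special case of the home-space problem. Jančar and Leroux [16] proved the general semilinear case Ackermann-complete, and theirs is the closest earlier work. They compute a semilinear *core*: a set of markings that cannot reach $H$, and that is reachable from every marking that cannot reach $H$. From them we take the idea of decreasing a rank attached to a linear set, and that of treating a union one linear set at a time.

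What we need in addition is a *definable run* into $H$ or away from it. Its existence could also be derived by combining cores with Leroux's flatness theorem [17]. We give a direct proof, which provides the complexity bound. It uses Rackoff's thresholds [22], much as in [19].

The distinction between "always reachable" and "unreachable" also underlies population protocols, whose predicates are Presburger definable [1, 5]. In our setting the distinction holds only on a set of markings that is not known in advance.

### Outline of the paper

Section 2 fixes notation and recalls the results we use. Section 3 analyses the game against silent-free specifications. Section 4 constructs definable responses, and Section 5 gives the decision procedure. Section 6 treats divergence and the two undecidable variants. Section 7 works through an example, and Section 8 concludes.

## 2. Preliminaries

A *labelled transition system* (LTS) has transitions $s\xrightarrow{a}s'$, where $a$ is a visible action or the silent action $\tau$. We write $\twoheadrightarrow$ for a sequence of zero or more $\tau$-steps, and $\twoheadrightarrow^+$ for one or more. A *specification* is a finite LTS. It is *silent-free* if it has no $\tau$-transitions.

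**Definition 2.1** ([9]). A symmetric relation $R$ is a *weak bisimulation* if $s\,R\,t$ and $s\xrightarrow{a}s'$ imply that either

- $a=\tau$ and $s'\,R\,t$, or
- $t\twoheadrightarrow t_1\xrightarrow{a}t_2\twoheadrightarrow t'$ for some states with $s'\,R\,t'$.

It is a *branching bisimulation* if, in the second case, one can also ensure $s\,R\,t_1$ and $t_2=t'$. The largest such relations are written $\approx$ and $\simeq$.

Both are equivalences, and ${\simeq}\subseteq{\approx}$. Delay and $\eta$-bisimilarity lie between them. States of different systems are compared in the disjoint union.

**Definition 2.2.** A *(labelled Petri) net* of dimension $d$ is a finite set of transitions $(u,a,v)$ with $u,v\in\mathbb N^d$. Its LTS has the *markings* $\mathbb N^d$ as states, and the steps $x+u\xrightarrow{a}x+v$ for all $x\in\mathbb N^d$.

We also use vector addition systems with states. A *VASS* of dimension $d$ is a finite directed multigraph whose edges carry pairs $(u,v)\in\mathbb N^d\times\mathbb N^d$. An edge from $p$ to $q$ takes the configuration $(p,x+u)$ to $(q,x+v)$, and has *effect* $v-u$. The effect $\Delta(w)$ of a path $w$ is the sum of the effects of its edges. The *size* of a VASS is the maximum of its dimension, its number of states, its number of edges and its entries. We write $\|\cdot\|$ for the 1-norm.

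A *Presburger set* is a set definable in $(\mathbb N,+)$, given by a formula. Such formulas can be decided in primitive recursive time. In primitive recursive time, a Presburger subset of $\mathbb N^d$ can also be written as a finite union of *linear sets* $\{b+Pu\mid u\in\mathbb N^r\}$, where $b\in\mathbb N^d$, $P\in\mathbb N^{d\times r}$ and $r\le d$ [2, 8].

Let $F_0(n)=n+1$ and $F_{k+1}(n)=F_k^{n+1}(n)$. A quantity is *$d$-bounded* if it is at most $F_{c(d+1)}(n)$, where $n\geq d$ is the input size and $c$ is an absolute constant. Primitive recursive bounds are $d$-bounded. So is the result of composing a constant number of $d$-bounded functions, or of iterating one $O(n)$ times. A problem solvable in $d$-bounded time is in ACKERMANN, and is primitive recursive for each fixed $d$ [23].

**Theorem 2.3** ([22]). *There is a monotone primitive recursive function $\rho$ with the following property. If a configuration of a VASS of size at most $n$ can reach a configuration in which all counters of a set $J$ are at least $\theta$, then it can do so within $\rho(n,\theta)$ steps.*

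**Theorem 2.4** ([21]). *Every solution in $\mathbb N$ of a homogeneous system of linear equations with integer coefficients is a sum of minimal nonzero solutions. Their norms are bounded by a primitive recursive function of the size of the system. Likewise, a system of linear inequalities that is solvable in $\mathbb N$ has a solution of primitive recursive norm.*

**Theorem 2.5** ([20, Property 5.2]). *If a configuration of a $d$-dimensional VASS reaches another, then it does so by a run whose length is $d$-bounded in the size of the VASS and of the two configurations.*

It follows that reachability between Presburger sets is decidable in $d$-bounded time. For each pair of linear sets, one adds loops that generate the source and loops that consume the target.

## 3. Games against Silent-Free Specifications

### 3.1. The Branching Bisimulation Game

We first recall the game of [7].

**Definition 3.1.** A position is a pair of states $(s,t)$, possibly with a pending challenge. In each round, Spoiler may swap the two states. She then chooses a transition $s\xrightarrow{a}s'$ of the first state, which becomes the challenge. Duplicator answers in one of three ways:

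1. if $a=\tau$, she may idle, and play continues from $(s',t)$;
2. she takes a step $t\xrightarrow{a}t'$, and play continues from $(s',t')$;
3. she takes a step $t\xrightarrow{\tau}t'$, and play continues from $(s,t')$ with the challenge pending.

Duplicator is rewarded for answers 1 and 2. She is also rewarded whenever Spoiler swaps the states or replaces a pending challenge by a different one. A player who cannot move loses. Duplicator wins an infinite play if and only if it contains infinitely many rewards.

**Theorem 3.2** ([7]). *Duplicator wins from $(s,t)$, with no challenge pending, if and only if $s\simeq t$.*

Until the end of Section 5, we fix a net of dimension $d$ and a silent-free specification with state set $Q$. On silent-free systems, $\approx$ is strong bisimilarity. After minimising the specification, we may thus assume that distinct states of $Q$ are not weakly bisimilar.

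**Example 3.3.** Consider a net with a counter and a control token, which lies on a place $p$ or $r$.

- In $p$, action $e$ adds one to the counter, and a $\tau$-step removes two.
- In $p$, action $a$ moves the control token to $r$, and either keeps the counter or adds one.
- In $r$, action $b$ consumes the control token and one unit of the counter.

The specification is
$$E\xrightarrow{e}O,\quad O\xrightarrow{e}E,\quad E\xrightarrow{a}B,\quad O\xrightarrow{a}B,\quad E\xrightarrow{a}D,\quad B\xrightarrow{b}D.$$
The marking $(p,n)$ is equivalent to $E$ if $n$ is even, and to $O$ otherwise. At $(p,2m)$, the challenge $E\xrightarrow{a}D$ stays pending for $m$ rounds while Duplicator empties the counter. No threshold on the counter separates $E$ from $O$.

### 3.2. Pending Challenges and Home-Spaces

For sets of markings $X$ and $H$, and a visible action $a$, let
$$\begin{aligned}
\mathrm{pre}_a(X)&=\{x\mid x\xrightarrow{a}x'\text{ for some }x'\in X\},\\
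\mathrm{Pre}(H)&=\{x\mid x\twoheadrightarrow y\text{ for some }y\in H\},\\
\mathrm{Home}(H)&=\{x\mid x\twoheadrightarrow y\text{ implies }y\in \mathrm{Pre}(H)\}.
\end{aligned}$$

A strategy for Duplicator can be described by labelling markings with states.

**Lemma 3.4.** *Let $Z$ be a set of markings that is closed under transitions, and let $\lambda\colon\mathbb N^d\to Q\cup\{\bot\}$. Suppose that every $x\in Z$ has a label $q=\lambda(x)\neq\bot$ and satisfies:*

- **(W1)** *if $x\xrightarrow{\tau}x'$, then $\lambda(x')=q$;*
- **(W2)** *if $x\xrightarrow{a}x'$ with $a\ne\tau$, then $q\xrightarrow{a}\lambda(x')$;*
- **(W3)** *if $q\xrightarrow{a}q'$, then $x\in\mathrm{Pre}(\mathrm{pre}_a(\lambda^{-1}(q')))$.*

*Then $x\simeq\lambda(x)$ for all $x\in Z$.*

*Proof.* Duplicator ensures that the position always consists of a marking $x\in Z$ and its label. She answers a challenge from the net at once, by (W1) or (W2).

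For a challenge $q\xrightarrow{a}q'$, let $H=\mathrm{pre}_a(\lambda^{-1}(q'))$. If $x\in H$, she takes an $a$-step to a marking labelled $q'$. Otherwise she takes the first step of a shortest silent path to $H$. Such a path exists by (W3), and the step preserves the label by (W1).

She is therefore never stuck. In an infinite play with finitely many rewards, Spoiler would eventually repeat one pending challenge forever, and the distance to $H$ would decrease forever. So Duplicator wins, and Theorem 3.2 applies. ∎

Call a marking $x$ *conforming* if $x\approx q$ for some $q\in Q$. This state is unique, and we denote it by $[x]$. The next lemma is folklore.

**Lemma 3.5.** *Let $x$ be conforming and let $a$ be visible.*

1. *If $x\xrightarrow{\tau}x'$, then $x'$ is conforming and $[x']=[x]$.*
2. *If $x\xrightarrow{a}x'$, then $x'$ is conforming and $[x]\xrightarrow{a}[x']$.*
3. *If $[x]\xrightarrow{a}q'$, then $x\twoheadrightarrow y\xrightarrow{a}y'$ for some $y,y'$ with $[y']=q'$.*

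*Proof.* Items 1 and 2 hold because the specification has no silent steps. For item 3, take $x\twoheadrightarrow y\xrightarrow{a}y'\twoheadrightarrow y''\approx q'$. By items 1 and 2, $y'$ is conforming and $[y']=[y'']=q'$. ∎

The set $\mathrm{Pre}(H)$ need not be Presburger, even if $H$ is [12]. The following weaker notion suffices for us.

**Definition 3.6.** An *interpolant* for $H$ is a Presburger set $I$ with $\mathrm{Home}(H)\subseteq I\subseteq\mathrm{Pre}(H)$.

**Lemma 3.7.** *Let $U\subseteq Q$, and let $X$ be a set of markings that contains a conforming marking $y$ if and only if $[y]\in U$. Let $I$ be an interpolant for $\mathrm{pre}_a(X)$. Then a conforming marking $x$ lies in $I$ if and only if $[x]$ has an $a$-successor in $U$.*

*Proof.* Put $H=\mathrm{pre}_a(X)$. Suppose that $[x]$ has an $a$-successor in $U$. Every $y$ with $x\twoheadrightarrow y$ has $[y]=[x]$, so it lies in $\mathrm{Pre}(H)$ by Lemma 3.5(3). Hence $x\in\mathrm{Home}(H)\subseteq I$.

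Conversely, if $x\in I$, then $x\twoheadrightarrow y\xrightarrow{a}y'\in X$ for some $y,y'$. By Lemma 3.5, $y'$ is conforming and $[x]\xrightarrow{a}[y']\in U$. ∎

Nothing is assumed here about the non-conforming markings in $X$. This is what allows the lemma to be iterated.

## 4. Definable Responses

In this section we compute interpolants. We first show that a terminating VASS can always be stopped by a run of a simple shape. We then build a terminating VASS whose steps make progress towards $H$.

### 4.1. Terminating Systems

A run has *width* at most $m$ if its sequence of edges can be written as $w_1^{k_1}\cdots w_l^{k_l}$ with $|w_1|+\dots+|w_l|\le m$. Width is subadditive under concatenation, and is at most the length of the run.

We call a configuration

- *terminating* if no infinite run starts in it;
- *dead* if it enables no edge;
- *$\theta$-large* if all its counters are at least $\theta$;
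- *$C$-confined* if there is a counter that is below $C$ in all configurations reachable from it.

**Lemma 4.1.** *There is a primitive recursive function $C(n,\theta)$ with the following property. In a VASS of size at most $n$, every configuration $c$ reaches, within $C(n,\theta)$ steps, a configuration that is $\theta$-large or $C(n,\theta)$-confined.*

*Proof.* Let $d\le n$ be the dimension. Put $\theta_d=\theta$ and $\theta_j=\theta_{j+1}+n\rho(n,\theta_{j+1})$ for $j<d$. Choose a set $J$ of counters of maximal cardinality $j$ such that $c$ can reach a configuration in which all counters of $J$ are at least $\theta_j$. The empty set qualifies, so $J$ exists. By Theorem 2.3, such a configuration $c'$ is reached within $\rho(n,\theta_j)$ steps.

If $j=d$, then $c'$ is $\theta$-large. Otherwise take a counter $i\notin J$. If $c'$ could raise counter $i$ to $\theta_{j+1}$, it could do so within $\rho(n,\theta_{j+1})$ steps. The counters in $J$ would then still be at least $\theta_{j+1}$, contradicting the maximality of $j$. So $c'$ is $\theta_{j+1}$-confined. It suffices to let $C(n,\theta)$ bound $\theta_0$ and $\rho(n,\theta_0)$ for all $d\le n$. ∎

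**Lemma 4.2.** *There are primitive recursive functions $\theta(n)$ and $\kappa(n)$ with the following property. In a VASS of size at most $n$, every terminating $\theta(n)$-large configuration reaches, by a run of width at most $\kappa(n)$, a configuration that is dead or that cannot reach a $\theta(n)$-large configuration.*

*Proof.* We first fix the constants, all of which are primitive recursive in $n$.

There is an $\ell\ge1$ such that, for each state $q$ and each set $K$ of counters:

> $(*)$ if some nonempty closed walk at $q$ has nonnegative effect on $K$, then so does one of length at most $\ell$.

To see this, take the set of edges used by such a walk. Ask for multiplicities that are positive exactly on these edges, are balanced at every state, and have nonnegative total effect on $K$. This linear system is solvable, so it has a small solution by Theorem 2.4. Euler's theorem turns that solution into a closed walk at $q$.

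Let $W_q$ be the set of nonempty closed walks at $q$ of length at most $\ell$. For $\mu\in\mathbb N^{W_q}$, put $\Delta(\mu)=\sum_w\mu(w)\Delta(w)$. For signs $\sigma\in\{-1,1\}^d$, consider the system
$$\Delta(\mu)(i)=\sigma(i)\,y(i)\qquad(1\le i\le d)\tag{1}$$
in the unknowns $\mu\in\mathbb N^{W_q}$ and $y\in\mathbb N^d$. By Theorem 2.4, one number $\gamma\geq 1$ bounds the norms of the minimal nonzero solutions, for all $q$ and $\sigma$. Put
$$T=n\gamma\ell,\qquad \theta=T+n\ell+n^2.$$
From a $\theta$-large configuration, every path with fewer than $n$ edges can be executed, and it leaves all counters at least $T+n\ell$.

*Step 1: entering a bottom component.* From the given configuration, follow a path with fewer than $n$ edges into a bottom strongly connected component of the graph. Let $(q,x)$ be the result. If $q$ has no outgoing edge, then $(q,x)$ is dead and we are done. So assume that there is a nonempty closed walk at $q$.

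*Step 2: executing multisets of walks.* Call $\mu\in\mathbb N^{W_q}$ *feasible* if all entries of $x+\Delta(\mu)$ are at least $T$. We claim that a feasible $\mu$ can be executed from $(q,x)$ by a run of primitive recursive width.

Choose $\sigma$ according to the signs of $\Delta(\mu)$. By Theorem 2.4, we have $\mu=k_1\mu_1+\dots+k_l\mu_l$, where the $\mu_j$ come from distinct minimal solutions of (1). The number $l$ is bounded primitive recursively. Let $w_j$ be the concatenation of the walks in $\mu_j$, so that $|w_j|\le\gamma\ell$, and consider the path
$$w_1^{k_1}\cdots w_l^{k_l}.$$
The effects of all $w_j$ agree in sign with $\sigma$. Observed between consecutive copies of the blocks $w_j$, each counter therefore moves monotonically from its value in $x$ to its value in $x+\Delta(\mu)$. So every block starts with all counters at least $T=n\gamma\ell$, and can be executed. The run has width at most $l\gamma\ell$, which proves the claim.

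*Step 3: exhausting the walks.* Since $(q,x)$ is terminating, König's lemma bounds the lengths of its runs. The zero multiset is feasible, so by Step 2 there is a feasible $\mu$ of maximal norm. Execute it, and let
$$x'=x+\Delta(\mu),\qquad K=\{i\mid x'(i)<T+n\ell\}.$$
No $w\in W_q$ has nonnegative effect on $K$, since adding $w$ to $\mu$ would preserve feasibility. By $(*)$, no nonempty closed walk at $q$ has nonnegative effect on $K$. In particular, $K\neq\emptyset$.

Suppose that $(q,x')$ could reach a $\theta$-large configuration. As the component is a bottom component, we could then return to $q$ along fewer than $n$ edges, with all counters at least $T+n\ell$. This would be a closed walk at $q$ with positive effect on all of $K$, a contradiction. ∎

**Theorem 4.3.** *There is a primitive recursive function $\beta$ such that, in a VASS of size at most $n$, every terminating configuration reaches a dead one by a run of width at most $\beta(n)$.*

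*Proof.* We obtain a bound $\beta_d(n)$ by induction on the dimension $d$. For $d=0$, a maximal run from a terminating configuration repeats no state, so $\beta_0(n)=n$ suffices.

Let $d>0$, $\theta=\theta(n)$ and $C=C(n,\theta)$. Apply Lemma 4.1. If it yields a $\theta$-large configuration, apply Lemma 4.2. Unless this yields a dead configuration, apply Lemma 4.1 again, which now cannot yield a $\theta$-large one. Thus a run of width at most $2C+\kappa(n)$ leads to a configuration $c'$ that is dead or $C$-confined.

In the latter case, store the confined counter in the state. This gives a VASS of dimension $d-1$ and size at most $nC$. Its runs from the copy of $c'$ correspond, edge by edge, to the original runs from $c'$. This copy is therefore terminating, and reaches a dead configuration by a run of width at most $\beta_{d-1}(nC)$. The corresponding original run ends in a dead configuration and has no greater width. So we may put
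$$\beta_d(n)=2C+\kappa(n)+\beta_{d-1}(nC).$$
This is primitive recursive in $d$ and $n$. Take $\beta(n)=\max_{d\le n}\beta_d(n)$. ∎

### 4.2. Resolvers and Interpolants

We return to the fixed net. The next notion describes a complete response to a pending challenge with target $H$.

**Definition 4.4.** A *resolver* for $H$ is a Presburger relation $\mathcal R$ on markings such that every $x$ is related to some $x'$, and $x\,\mathcal R\,x'$ implies

- $x\twoheadrightarrow x'$, and
- $x'\in H$ or $x'\notin\mathrm{Pre}(H)$.

To compute resolvers, we need a standard bound on minimal elements (compare [16, 24]).

**Lemma 4.5.** *Let $Y\subseteq\mathbb N^m$, and let $g$ be monotone with $g(h)\geq h$. Suppose that, whenever an element of $Y$ has values at most $h$ on some set of coordinates, there is an element of $Y$ with the same values there and all entries at most $g(h)$. Then the minimal elements of $Y$ have all entries at most $g^m(0)$.*

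*Proof.* Let $z$ be minimal, and order the coordinates so that $z(1)\le\dots\le z(m)$. Suppose that the first $j<m$ entries are at most $g^j(0)$. Some $z'\in Y$ agrees with $z$ on them and has all entries at most $g^{j+1}(0)$. If $z(j+1)>g^{j+1}(0)$, then $z'$ is strictly below $z$, which is impossible. The claim follows by induction on $j$. ∎

**Theorem 4.6.** *Given a net of dimension $d$ and a Presburger set $H$, a resolver and an interpolant for $H$ can be computed in $d$-bounded time.*

*Proof.* We first construct a resolver for a linear set $H=\{b+Pu\mid u\in\mathbb N^r\}$ with $r\le d$.

*Step 1: ranks.* For $\varepsilon\in\{0,1\}$ and $z=(y,u)\in\mathbb N^d\times\mathbb N^r$, put
$$\mathrm{val}(\varepsilon,z)=y+\varepsilon b+Pu,\qquad \mathrm{rank}(\varepsilon,z)=\|y\|+1-\varepsilon.$$
Every marking $x$ equals $\mathrm{val}(0,(x,0))$. The markings in $H$ are exactly the values of the pairs of rank $0$. Let $Y_{\varepsilon,\varepsilon'}$ be the set of all $(z,z')$ with
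$$\mathrm{val}(\varepsilon,z)\twoheadrightarrow\mathrm{val}(\varepsilon',z')\quad\text{and}\quad\mathrm{rank}(\varepsilon',z')<\mathrm{rank}(\varepsilon,z).$$

Let $V$ be the VASS of dimension $d+r$ with states $0$ and $1$ that has an edge from $\varepsilon$ to $\varepsilon'$ carrying $(z,z')$ for each minimal element $(z,z')$ of $Y_{\varepsilon,\varepsilon'}$. It is finite by Dickson's lemma, and it has two properties.

(a) *Every step of $V$ decreases the rank, and the value of its source silently reaches the value of its target.* Indeed, adding the same vector to $z$ and $z'$ adds the same marking to both values and the same number to both ranks. In particular, all configurations of $V$ are terminating.

(b) *The value of a dead configuration $(\varepsilon,z)$ lies in $H$ or outside $\mathrm{Pre}(H)$.* Otherwise its rank is positive, and its value silently reaches the value of some $(\varepsilon',z')$ of rank $0$. Then $(z,z')\in Y_{\varepsilon,\varepsilon'}$, and a minimal element below $(z,z')$ gives an enabled edge.

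*Step 2: computing $V$.* Fix $\varepsilon$ and $\varepsilon'$, and prescribe values at most $h$ for some coordinates of $(z,z')$. Consider a VASS with two registers $X,X'$ of $d$ counters each, and one further counter $D$. It starts with all counters zero and works in four stages.

1. It chooses $z=(y,u)$, using one edge for each prescribed coordinate and one loop for each free coordinate. In doing so, it adds $\mathrm{val}(\varepsilon,z)$ to $X$ and $\|y\|+\varepsilon'$ to $D$.
2. It chooses $z'=(y',u')$ in the same way. It adds $\mathrm{val}(\varepsilon',z')$ to $X'$ and subtracts $\|y'\|+\varepsilon+1$ from $D$.
3. It executes $\tau$-transitions of the net on $X$.
4. It repeatedly decrements corresponding counters of $X$ and $X'$ together, or decrements $D$.

It can finish with all counters zero if and only if $Y_{\varepsilon,\varepsilon'}$ has an element with the prescribed values. The length of such a run bounds the free coordinates of the chosen element.

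This VASS has dimension $2d+1$. By Theorem 2.5, Lemma 4.5 applies with $m\le4d$ and a function $g$ that is $d$-bounded in $h$ and the input size. The minimal elements of $Y_{\varepsilon,\varepsilon'}$ are therefore $d$-bounded. With all coordinates prescribed, the same VASS decides membership in $Y_{\varepsilon,\varepsilon'}$. So $V$ can be computed by enumeration in $d$-bounded time.

*Step 3: the resolver.* Let $n$ be the size of $V$. Put $x\,\mathcal R\,x'$ if $(0,(x,0))$ reaches a dead configuration with value $x'$ by a run of width at most $\beta(n)$. By Theorem 4.3, (a) and (b), this relation has the properties required of a resolver.

It is also Presburger. There are finitely many sequences $w_1,\dots,w_l$ of nonempty paths with total length at most $\beta(n)$. For a closed walk $w$ and $k\ge1$, the path $w^k$ can be executed if and only if its first and last copies of $w$ can, because the counters depend linearly on the number of copies. This is a linear condition on $k$ and the initial counters. Being dead is a Presburger condition too. So a formula for $\mathcal R$ is obtained from $V$ in primitive recursive time.

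*Step 4: unions.* Now let $H=H_1\cup\dots\cup H_m$, where each $H_j$ is linear with resolver $\mathcal R_j$. Let $\mathcal R'_j$ be the identity on $H$, and agree with $\mathcal R_j$ on arguments outside $H$. Suppose that
$$x_0\,\mathcal R'_1\,x_1\,\mathcal R'_2\cdots\mathcal R'_m\,x_m.$$
By induction on $j$, either $x_j\in H$ or $x_j\notin\mathrm{Pre}(H_1\cup\dots\cup H_j)$. Here we use that a set which is silently unreachable from a marking stays so after silent steps. Hence the composition $\mathcal R$ of $\mathcal R'_1,\dots,\mathcal R'_m$ is a resolver for $H$.

*Step 5: the interpolant.* Put
$$I=\{x\mid x\,\mathcal R\,x'\text{ for some }x'\in H\}.$$
Then $I\subseteq\mathrm{Pre}(H)$. If $x\in\mathrm{Home}(H)$, choose $x'$ with $x\,\mathcal R\,x'$. Then $x'\in\mathrm{Pre}(H)$, so $x'\in H$ and $x\in I$. ∎

## 5. Deciding the Game

### 5.1. A Definable Labelling

For a Presburger set $X$, let $I(a,X)$ be the interpolant for $\mathrm{pre}_a(X)$ given by Theorem 4.6. Below, $a$ ranges over the visible actions of the net and the specification.

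Let $\sim_0$ be the full relation on $Q$. Write $q\models_k(a,p)$ if $q\xrightarrow{a}p'$ for some $p'\sim_k p$. Put $q\sim_{k+1}q'$ if $q$ and $q'$ satisfy the same pairs $(a,p)$ under $\models_k$. These are the usual approximants of strong bisimilarity. As the specification is minimal, $\sim_{|Q|}$ is the identity.

Define Presburger sets by $X_{0,q}=\mathbb N^d$ and
$$X_{k+1,q}=\bigcap_{q\models_k(a,p)}I(a,X_{k,p})\ \cap\bigcap_{q\not\models_k(a,p)}\bigl(\mathbb N^d\setminus I(a,X_{k,p})\bigr).$$
Let $\lambda(x)=q$ if $q$ is the only state with $x\in X_{|Q|,q}$. If there is no such unique state, let $\lambda(x)=\bot$.

**Definition 5.1.** A marking $x$ is *good* if it has a label $q=\lambda(x)\neq\bot$, satisfies (W1) and (W2), and satisfies

- **(W3′)** if $q\xrightarrow{a}q'$, then $x\in I(a,\lambda^{-1}(q'))$.

The good markings form a Presburger set. Its construction takes $|Q|+1$ rounds, each $d$-bounded in the size of the formulas built so far. So it takes $d$-bounded time in total.

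### 5.2. Soundness and Completeness

**Lemma 5.2** (Completeness). *If $x\approx q$, then $\lambda(x)=q$ and every marking reachable from $x$ is good.*

*Proof.* We show by induction on $k$ that, for every conforming $y$ and every $p\in Q$,
$$y\in X_{k,p}\iff[y]\sim_k p.$$
This is clear for $k=0$. If it holds for $k$, then Lemma 3.7 shows that $y\in I(a,X_{k,p})$ if and only if $[y]\models_k(a,p)$. The claim for $k+1$ now follows from the definitions.

Thus $\lambda(y)=[y]$ for all conforming $y$. By Lemma 3.5, every marking reachable from $x$ is conforming and satisfies (W1) and (W2). It satisfies (W3′) by Lemma 3.7 with $U=\{q'\}$ and $X=\lambda^{-1}(q')$. ∎

**Lemma 5.3** (Soundness). *If every marking reachable from $x$ is good, then $x\simeq\lambda(x)$.*

*Proof.* Condition (W3′) implies (W3), since an interpolant for $H$ is contained in $\mathrm{Pre}(H)$. Apply Lemma 3.4 to the set of markings reachable from $x$. ∎

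**Theorem 5.4.** *Weak, delay, $\eta$- and branching bisimilarity between a marking of a net and a state of a silent-free specification are decidable. The problems are ACKERMANN-complete, and primitive recursive in each fixed dimension.*

*Proof.* By Lemmas 5.2 and 5.3, and since ${\simeq}\subseteq{\approx}$, each of the four equivalences holds between $x$ and $q$ if and only if

> $\lambda(x)=q$, and no marking outside the Presburger set of good markings is reachable from $x$.

This is decidable in $d$-bounded time.

The lower bound is standard. Reachability of the zero marking is ACKERMANN-hard [3, 18]. Given an instance, add a control token that all original transitions require and preserve. Add a transition that removes this token, and for each original place a transition that tests it for a token and changes nothing. Label all transitions $a$. The new net can deadlock if and only if the original net can reach zero. It is equivalent to a single $a$-loop if and only if it cannot deadlock. ∎

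The same test decides whether *all* markings of a given Presburger set are equivalent to $q$. So a system can be checked against its specification for every number of participants at once.

## 6. Extensions

### 6.1. Explicit Divergence

Following [7], a bisimulation $R$ of any of the four kinds has *explicit divergence* if the following holds. Whenever $s\,R\,t$ and $s=s_0\xrightarrow{\tau}s_1\xrightarrow{\tau}\cdots$, there are $k$ and $t'$ with $t\twoheadrightarrow^+t'$ and $s_k\,R\,t'$. To let specifications express divergence, we allow them $\tau$-self-loops.

**Corollary 6.1.** *Theorem 5.4 also holds for the four bisimilarities with explicit divergence, for specifications whose $\tau$-transitions are all self-loops.*

*Proof.* Let $\mathrm{Div}$ be the upward-closed set of markings that have an infinite silent run. By Dickson's lemma, $x\in\mathrm{Div}$ if and only if $x\twoheadrightarrow y\twoheadrightarrow^+y'\ge y$ for some $y,y'$.

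A VASS of dimension $2d$ can test this. It generates $x$ in two registers, runs $\tau$-transitions on both, runs at least one more on the second only, and compares the registers. As in Step 2 of Theorem 4.6, the minimal elements of $\mathrm{Div}$ are therefore computable in $d$-bounded time.

For each such element $m$, add a transition $(m,\mathit{div},m)$ to the net, where $\mathit{div}$ is a fresh visible action. Relabel the $\tau$-loops of the specification with $\mathit{div}$. We show that this reduces the problem to Theorem 5.4.

Let $R$ be a weak bisimulation with explicit divergence for the original systems, and let $x\,R\,q$. If $x\in\mathrm{Div}$, then $q$ has a loop. If $q$ has a loop, then $x\twoheadrightarrow^+x'$ for some $x'$ with $x'\,R\,q$, and repeating this gives $x\in\mathrm{Div}$. So the pairs in $R$ between markings and states form a weak bisimulation for the modified systems.

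Conversely, consider the pairs between markings and states that are branching bisimilar in the modified systems. They form a branching bisimulation for the original systems, with $\tau$-loops matched by idling. Let $x$ and $q$ be such a pair. If $x\in\mathrm{Div}$, then $q$ has a loop, as required. If $q$ has a loop, then $x$ silently reaches $\mathrm{Div}$, so it has a $\tau$-successor. By Lemma 3.5, that successor is again related to $q$. So the bisimulation has explicit divergence.

The lower bound is unaffected, since it uses no silent steps. ∎

### 6.2. One Silent Transition

The next proposition is a variant of the undecidability result of [14]. It shows how little is needed to lose decidability. In this subsection and the next, a net has a single *control* token and several counters.

**Proposition 6.2.** *Every relation between $\simeq$ and $\approx$ is undecidable between nets and the state $s_0$ of the specification*
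$$s_0\xrightarrow{e}s_0,\quad s_0\xrightarrow{a}s_1,\quad s_1\xrightarrow{\tau}s_2,\quad s_1\xrightarrow{b}s_3,\quad s_1\xrightarrow{b}s_4,\quad s_2\xrightarrow{b}s_3,\quad s_3\xrightarrow{c}s_4.$$

*Proof.* For marked nets $N_1,N_2$ of equal dimension, it is undecidable whether every marking reachable in $N_1$ is reachable in $N_2$ [10]. Build a net with registers $X,Y$ that hold the two initial markings. Its control places are $p_0,\dots,p_3$, together with copies of $s_2,s_3,s_4$ and their transitions. Control starts in $p_0$.

- In $p_0$, action $e$ runs a transition of $N_1$ on $X$ or does nothing. Action $a$ leads to $p_1$.
- In $p_1$, a $\tau$-step runs a transition of $N_2$ on $Y$ or leads to $p_2$.
- In $p_2$, a $\tau$-step decrements corresponding counters of $X$ and $Y$. Action $b$ leads to $p_3$.
- In $p_3$, action $c$ consumes a token from $X$ or $Y$ and leads to $s_4$.
- From both $p_1$ and $p_2$, there are a $\tau$-step to $s_2$ and a $b$-step to $s_3$.

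Call a marking in $p_1$ or $p_2$ *live* if it can silently reach $p_2$ with both registers empty.

Suppose that the inclusion holds. Then $a$ always leads from a reachable marking to a live one. Relate

- the reachable markings in $p_0$ to $s_0$;
- the live markings to $s_1$, and the other markings in $p_1$ or $p_2$ to $s_2$;
- the markings in $p_3$ to $s_4$ if both registers are empty, and to $s_3$ otherwise;
- the markings in a copy of $s_i$ to $s_i$.

The transition $s_1\xrightarrow{b}s_4$ is matched after a silent path through live markings. Every other transition is matched by one step or by idling. So the symmetric closure of this relation is a branching bisimulation.

If the inclusion fails, then $e$-steps lead to a marking whose $a$-successor is not live. If the initial marking were weakly bisimilar to $s_0$, this marking would be as well. But from this marking, $c$ is enabled after every weak execution of $ab$. So it cannot match $s_0\xrightarrow{a}s_1\xrightarrow{b}s_4$. ∎

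### 6.3. Unknown Specifications

It is decidable whether a net is strongly bisimilar to *some* finite system [14]. The corresponding extension of Theorem 5.4 fails. Call a step $x\xrightarrow{\tau}x'$ *inert* if $x\approx x'$. Like [25], we use reversible silent steps to obtain inertness.

**Theorem 6.3.** *It is semi-decidable, but undecidable, whether a marking is weakly bisimilar to a state of some silent-free specification. Undecidability holds even for nets in which all reachable silent steps are inert.*

*Proof.* For semi-decidability, enumerate the specifications and apply Theorem 5.4.

By Hooper's theorem [11], it is undecidable whether a deterministic Turing machine halts from every configuration, with arbitrary infinite tape contents allowed. By compactness, this is equivalent to a uniform bound on its running time. As a bounded computation reads only finitely many cells, it suffices to have this bound on tapes that are almost everywhere blank.

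Let the tape alphabet be $\{0,\dots,k-1\}$, with blank $0$ and $k\geq2$. Encode the two halves of the tape as numbers in base $k$, with the least significant digits at the head. Each step of the machine then follows a *rule*
$$r\colon\quad(s,\ ku+i,\ kv+j)\ \mapsto\ (s',\ \alpha u+\eta,\ \alpha'v+\eta').$$
Here $0\le i,j<k$, and the state $s'$, the factors $\alpha,\alpha'\in\{1,k^2\}$ and the constants $\eta,\eta'\in\mathbb N$ are determined by $(s,i,j)$.

*The net.* It has a clock counter and two banks, numbered $0$ and $1$, of two counters each. Control starts in a place $\top$. For every bank $\pi$ and every rule $r$ as above, there are control places $s_\pi$, $s'_{1-\pi}$, $r_\pi$ and $\hat r_\pi$, with the following transitions.

1. An $a$-step from $s_\pi$ to $r_\pi$ removes $(i,j)$ from bank $\pi$ and one token from the clock.
2. In $r_\pi$, $\tau$-steps exchange $(k,0)$ in bank $\pi$ for $(\alpha,0)$ in the other bank, and $(0,k)$ for $(0,\alpha')$. Both exchanges work in both directions.
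3. An $a$-step from $r_\pi$ to $\hat r_\pi$ adds $(\eta,\eta')$ to the other bank.
4. An $a$-step leads from $\hat r_\pi$ to $s'_{1-\pi}$.
5. If bank $\pi$ is nonempty, a $\tau$-step leads from $\hat r_\pi$ to $\top$.

In $\top$, $\tau$-steps increment or decrement any counter. There are also a $b$-loop, and an $a$-step to $s_\pi$ for every machine state $s$ and bank $\pi$.

*Silent steps are inert.* Call a marking *wild* if its control is $\top$ or it enables a step of type 5. These are exactly the markings that can weakly perform $b$. A wild marking can silently reach $\top$ with arbitrary counter values, and from there it can copy any visible step of any wild marking. Silent steps from wild markings lead to wild markings. Hence all wild markings are weakly bisimilar. The remaining silent steps are of type 2, and are inert because they are reversible.

The quotient by $\approx$, with its silent self-loops removed, is therefore a silent-free system that is weakly bisimilar to the net. So a silent-free specification exists if and only if the reachable markings fall into finitely many classes.

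*Counting classes.* The *height* of a non-wild marking is the supremum of the numbers of $a$-steps on paths from it that avoid wild markings. Wildness is invariant under $\approx$ and silent steps are inert, so height is invariant too.

Call a marking *clean* if its control is some $s_\pi$ and bank $1-\pi$ is empty. All clean markings are reachable. On a path that avoids wild markings, bank $\pi$ must be empty in $\hat r_\pi$. This has two consequences.

First, such a path from a clean marking simulates the machine faithfully, using three $a$-steps per machine step. Conversely, the faithful simulation is such a path. So a clean marking has height $3m$ or $3m+1$, where $m$ is the minimum of the clock value and the running time.

Second, every such path with at least three $a$-steps meets a clean marking by the third of them.

If the running time is not uniformly bounded, then clean markings take infinitely many finite heights, so there are infinitely many classes. If it is uniformly bounded, then all heights are bounded. The class of a non-wild marking is determined by the set of classes of its weak $a$-successors, each of which is wild or of smaller height. By induction on height, there are finitely many classes. ∎

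In particular, when a silent-free specification exists, the size of the smallest one is not bounded by any computable function of the size of the marked net.

## 7. A Small Application

We apply the procedure to Example 3.3. The first round separates $\{E,O\}$, $\{B\}$ and $\{D\}$ by their enabled actions. In the second round, the states $E$ and $O$ are separated by the challenge $E\xrightarrow{a}D$.

Among the markings with control $p$, the target of this challenge is $H=\{(p,0)\}$. On these markings, both $\mathrm{Home}(H)$ and $\mathrm{Pre}(H)$ consist of the even counter values. The interpolant therefore expresses parity. All markings reachable from $(p,0)$ are good, which establishes $(p,0)\simeq E$.

Now suppose that a designer adds a faulty $\tau$-transition in $p$ that removes three tokens. On the markings with control $p$, the two sets become
$$\mathrm{Home}(H)=\{(p,0),(p,2)\},\qquad\mathrm{Pre}(H)=\{(p,n)\mid n\neq1\}.$$
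There are many interpolants, but each contains $(p,0)$ and omits $(p,1)$. These two markings thus cannot receive the same state as their label. Both are $\tau$-successors of $(p,3)$, so $(p,3)$ is not good, whichever interpolants were chosen.

This marking points to a winning play for Spoiler. She plays $e$ three times, so that $(p,3)$ faces $O$. She moves silently to $(p,0)$, and Duplicator has to idle. She then plays $a$ to $(r,0)$, which Duplicator must answer with $O\xrightarrow{a}B$. Finally she challenges with $B\xrightarrow{b}D$, and Duplicator is stuck.

## 8. Closing Remarks

A Petri net with unrestricted silent steps can be checked against any silent-free finite specification, modulo each of the four standard bisimilarities with abstraction. The problem has the same complexity as reachability. The reason is that a pending challenge can either be met after every silent evolution of the net or not be met at all, and Presburger arithmetic can separate these two cases. A single silent transition in the specification removes this dichotomy, and decidability is lost with it.

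### Future work

We have not classified the specifications with silent transitions for which the problem stays decidable. We have also not optimised the primitive recursive bound in fixed dimension. Finally, Section 3 and the correctness proof in Section 5 use no property of Petri nets. It would be interesting to know which other infinite-state models have computable interpolants.
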